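# A short proof of the isolated flats theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hruska–Kleiner theorem characterizing CAT(0) spaces with isolated flats by their Tits boundaries and by relative hyperbolicity. The main implication comes from an induction on dimension using flat half-spaces, and from one estimate for geodesics that leave a convex set slowly. It uses no angles, spaces of directions or periodic flats.

## 1. Introduction

Throughout, X is a proper CAT(0) space on which a group Γ acts properly, cocompactly and isometrically. A *k-plane* is an isometric copy of ℝᵏ in X, and a *flat* is a k-plane with k ≥ 2. We write N_r(A) for the closed r-neighbourhood of A.

The space X has *isolated flats* if there are a constant D and a Γ-invariant family of flats such that:

- the family is closed and discrete for Hausdorff convergence on bounded sets;
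- every flat lies in the D-neighbourhood of a member.

By cocompactness the flats of X have bounded dimension, so those meeting a given closed ball form a compact set. Hence "closed and discrete" means *locally finite*: each ball meets only finitely many members.

Given a family 𝓕 of subsets of X, the *pieces* of an asymptotic cone of X are the nonempty ultralimits of sequences in 𝓕. The space X is *relatively hyperbolic with respect to 𝓕* if in every asymptotic cone:

- **(T1)** distinct pieces share at most one point;
- **(T2)** every simple geodesic triangle lies in a piece.

**Theorem** (Hruska–Kleiner [HK, Theorem 1.2.1]). *The following are equivalent.*

1. *X has isolated flats.*
2. *Each component of the Tits boundary of X is an isolated point or a standard Euclidean sphere.*
3. *X is relatively hyperbolic with respect to a family of flats.*
4. *Γ is hyperbolic relative to a collection of virtually abelian subgroups of rank at least two.*

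### Previous work

Kapovich and Leeb [KL] proved a form of (1)⇒(3) when the flats are separated by regions of negative curvature. Hruska [H] treated 2-complexes. The only complete proof of the Theorem that I know is that of [HK]. Its implication (1)⇒(3) rests on more than twenty-five numbered statements and has two stages.

- First, distinct maximal flats are shown to have bounded coarse intersections, up to parallelism. This uses periodicity of flats, Bieberbach's theorem, the Tits boundaries of parallel sets, and several intermediate notions of isolation [HK, §§2.3, 5.1].
- Second, (T1) and (T2) are deduced. This uses triangles with small angle deficit, ultralimits of angles, and a description of the spaces of directions of the cones [HK, §§2.2, 2.4, 3.2, 3.3].

Sisto [S] later gave a general criterion for relative hyperbolicity, which Islam and Zimmer [IZ] used to prove a projective analogue of the Theorem. To apply that criterion one must first establish projection estimates and a thin-triangle condition.

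### What is new

We replace the first stage by a direct induction (Proposition 2). We replace the second by a single convexity estimate (Proposition 4), which gives both (T1) and (T2). We also prove (3)⇒(2) directly, without assuming that the family in (3) is Γ-invariant. This makes a separate proof of (1)⇒(2) unnecessary, and removes the appeal to Druţu–Sapir for (3)⇒(1).

The cycle (1)⇒(3)⇒(2)⇒(1) uses only textbook CAT(0) geometry. Condition (4) is then attached as in [HK], by the Druţu–Osin–Sapir equivalence between the two definitions of relative hyperbolicity.

No result of [HK] is assumed, but several of its ideas are reused: circumcentres and the argument of Lemma 1, propagation along overlapping balls, and the inscribed ball in §7. The limiting half-plane in Lemma 3 is a classical device from the study of rank one geodesics [B]. Rescaling arguments like the one in §6 occur throughout [DS].

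## 2. Standard facts

See [BH, II.2, II.3, II.8, II.9]. Convex sets are always closed and nonempty. We say that A is *near* B if A ⊂ N_r(B) for some r. Two planes are *parallel* if each is near the other. A *k-ball* is an isometric copy of a closed ball of ℝᵏ, and a *k-half-space* is an isometric copy of ℝᵏ⁻¹×[0,∞).

**Convexity.** If C is convex, then d(·,C) is a convex function. It is non-increasing on rays with endpoint in ∂C and unbounded on all other rays. So a plane E is near C if and only if ∂E ⊂ ∂C. In that case d(·,C) has a constant value r on E. By the Flat Strip Theorem, the shortest segments from the points of E to C then fill out a product E×[0,r]. In particular, C contains a parallel of E at distance r.

**Parallel sets.** The union Par(E) of the parallels of a plane E is convex. It splits as E×Y, and the parallels are the slices E×{y}. The *cross-section* Y is a proper CAT(0) space. If Y is unbounded, it contains a ray from each of its points.

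**Recentring.** To *recentre* at points p_n is to move them into a fixed compact set by elements of Γ, and then pass to a subsequence along which the objects under discussion converge. By Arzelà–Ascoli this is possible for geodesics and convex sets at bounded distance from p_n. For sets, convergence means locally uniform convergence of distance functions. Members of a locally finite invariant family at bounded distance from p_n become constant. A sequence of k-balls centred at p_n, with radii tending to infinity, converges to a k-plane.

**Tits boundary.** For rays c_ξ, c_η issuing from a point o, the comparison angle at o between c_ξ(s) and c_η(t) increases to ∠(ξ,η) as s,t → ∞. The Tits metric d_T satisfies ∠ = min(d_T, π). Its components are the classes of the equivalence relation generated by ∠(ξ,η) < π. The boundary of a flat is a connected standard sphere.

**Cones.** An asymptotic cone of X is a complete CAT(0) space. Hence the geodesic between two of its points is the ultralimit of the geodesics between any representing sequences.

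**Cores.** A flat is *maximal* if it is not near a flat of larger dimension. If F is maximal and Par(F) = F×Y with Y bounded, we call the slice over the circumcentre of Y a *core*. Suppose that all maximal flats have bounded cross-sections. Then the family of cores is Γ-invariant, every flat is near a core, and no core is near another.

## 3. Induction on dimension

In §§3–5 we assume (1).

**Lemma 1.** *Maximal flats have bounded cross-sections. The family 𝓕 of cores is locally finite, and there is D such that every flat lies in N_D(F) for some F ∈ 𝓕.*

*Proof.* Let 𝓕₀ and D₀ be given by (1). Suppose that a maximal k-flat F has unbounded cross-section, so that X contains F×[0,∞). The slice F×{n} lies in N_{D₀}(F_n) for some F_n ∈ 𝓕₀, and F_n must be a maximal k-flat. Recentre at points of these slices. The half-spaces converge to a (k+1)-flat, and the slices converge to a k-flat E inside it. The F_n become one maximal k-flat, which is parallel to E. This contradicts its maximality.

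The family 𝓕₀ has finitely many orbits, by local finiteness and cocompactness. Each of its members is near a core, so D exists. Finally, each core lies in the D₀-neighbourhood of a member of 𝓕₀, and it is the only core parallel to that member. So 𝓕 is locally finite. ∎

**Proposition 2.** *The following hold.*

- **(B_k)**, *for k ≥ 1. For each r there is ρ such that no k-ball of radius ρ lies in the r-neighbourhoods of two distinct members of 𝓕.*
- **(H_k)**, *for k ≥ 2. There is D_k such that every k-half-space lies in N_{D_k}(F) for some F ∈ 𝓕.*

*Proof.* If k exceeds the dimension of every plane, recentring shows that the radii of k-balls are bounded, so (B_k) holds. It therefore suffices to prove the following two implications.

*(B_k) implies (H_k), for k ≥ 2.* Take ρ from (B_k) with r = D+1. There is R ≥ ρ+1 such that, in every k-ball of radius R, the concentric ball of radius ρ+1 lies within distance 1 of a flat. Indeed, a sequence of counterexamples would converge to a flat after recentring.

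Let H be a k-half-space, and let x ∈ H be at distance at least R from its edge. The ball of radius ρ+1 about x in H lies in N_{D+1}(F_x) for some F_x ∈ 𝓕. If d(x,x′) ≤ 1, the balls about x and x′ share a ball of radius ρ, so F_x = F_{x′}. Thus F_x is independent of x, and D_k = R+D+1 works.

*(B_{k+1}) and (H_{k+1}) imply (B_k), for k ≥ 1.* If (B_k) fails, recentring gives distinct F, F′ ∈ 𝓕 and a k-plane E near both. Each of F and F′ contains a parallel of E, hence is a union of such parallels. So both lie in Par(E) = E×Y. Since F is not near F′, we have dim F > k. Thus F contains E×α for some ray α in Y.

For any y ∈ Y, let α_y be the ray from y asymptotic to α. The (k+1)-half-space E×α_y is near F. It also lies in the D_{k+1}-neighbourhood of some member of 𝓕, and by (B_{k+1}) that member is F. Since y was arbitrary,

F′ ⊂ Par(E) ⊂ N_{D_{k+1}}(F).

This is impossible, because no core is near another. ∎

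We will need only (H₂) and (B₁). By (B₁), for each r there is κ(r) > 0 such that no segment of length κ(r) lies in the r-neighbourhoods of two distinct members of 𝓕.

## 4. Geodesics that leave a convex set slowly

**Lemma 3.** *There are K > 0 and M ≥ K+1 with the following property. Let C be convex, and let c be a geodesic segment of length at least 2K. Suppose that h(t) = d(c(t),C) is (1/K)-Lipschitz and everywhere at least K. Then c lies in N_M(F) for some F ∈ 𝓕.*

*Proof.* Put L = κ(D₂+1). We claim that for some K ≥ L the hypotheses imply the following: for every t at distance at least K from the ends of the domain, c([t−L, t+L]) lies in N_{D₂+1}(F_t) for some F_t ∈ 𝓕.

Otherwise take counterexamples c_n, C_n, h_n with K = n and t = 0. Recentre at c_n(0), so that c_n converges to a line ℓ. Fix r > 0. For n ≥ r, let C′_n be the neighbourhood of C_n of radius h_n(0)−r. For each s,

d(c_n(s), C′_n) = max{h_n(s) − h_n(0) + r, 0} → r.

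So ℓ has constant distance r from a subsequential limit of the convex sets C′_n. It therefore has a parallel at distance r. As r is arbitrary, the cross-section of ℓ is unbounded, so ℓ bounds a half-plane. By (H₂), ℓ lies in N_{D₂}(F) for some F ∈ 𝓕. Then c_n([−L,L]) ⊂ N_{D₂+1}(F) for large n. This contradiction proves the claim.

If |t−t′| ≤ L, the two intervals overlap in length at least L, so F_t = F_{t′}. Thus F_t is independent of t, and M = K+D₂+1 works. ∎

**Proposition 4.** *There is ε > 0 with the following property. Let C be convex, let p ∈ C, and suppose that d(x,C) ≤ ε d(p,x). Let σ be the first two thirds of [p,x].*

*(a) Either σ ⊂ N_M(C), or σ ⊂ N_M(C) ∪ N_M(F) for some F ∈ 𝓕.*

*(b) If C ∈ 𝓕, then σ ⊂ N_M(C).*

*Proof.* Put Λ = max{2K, κ(M)} and ε = 1/(3Λ). Along [p,x] the function h = d(·,C) is convex and nonnegative, and it vanishes at p. So it is non-decreasing. Its slope on σ is at most its average slope on the last third of [p,x], which is at most 3ε = 1/Λ.

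Suppose that σ is not contained in N_M(C). Let τ be the terminal segment of σ on which h ≥ K. Along τ the function h rises from K to more than M ≥ K+1. So τ begins with a segment τ₀ of length Λ that lies in N_M(C). Lemma 3 gives τ ⊂ N_M(F) for some F ∈ 𝓕, which proves (a).

If C ∈ 𝓕, then τ₀ ⊂ N_M(C) ∩ N_M(F) forces F = C. Then σ ⊂ N_M(C) after all, which proves (b). ∎

## 5. Proof of (1)⇒(3)

Let X_ω be any asymptotic cone. Statements about representing sequences are meant for ω-almost all n.

**(T1).** Suppose that the ultralimits of F_n and F′_n share distinct points x and y. Represent x by x_n ∈ F_n and y by y_n ∈ F′_n. Both d(y_n,F_n) and d(x_n,F′_n) are negligible compared with d(x_n,y_n). Apply Proposition 4(b) from each end of [x_n,y_n]. The middle third of this segment lies in N_M(F_n) ∩ N_M(F′_n). Its length tends to infinity, so F_n = F′_n.

**(T2).** Fix p ∈ X_ω. For x,y ≠ p, write x ∼ y if [p,x] and [p,y] have nontrivial initial segments that either coincide or lie in a common piece. By (T1) this is an equivalence relation on X_ω∖{p}.

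*Its classes are open.* It suffices to show that x ∼ y whenever

d(x,y) < ε min{d(p,x), d(p,y)}.

We may assume that [p,x] ∩ [p,y] = {p}. Let x′ and y′ be the points two thirds of the way along these segments. Apply Proposition 4(a) to [p_n,x_n] with C = [p_n,y_n]. In the limit, [p,x′]∖[p,y] lies in a piece P, the ultralimit of flats F_n ∈ 𝓕. Since P is closed, [p,x′] ⊂ P. Now

d(y′,P) ≤ d(y′,x′) ≤ (2/3) d(x,y) < ε d(p,y′).

Represent p by points of F_n, and apply Proposition 4(b) with C = F_n. The first two thirds of [p,y′] lie in P, so x ∼ y.

Now let Δ be a simple geodesic triangle and let p ∈ Δ. A neighbourhood of p in Δ consists of two segments [p,x] and [p,y] meeting only at p. Since Δ∖{p} is connected, it lies in one class, so x ∼ y. Hence an open arc of Δ about p lies in a piece. By (T1) this piece is a locally constant function of p. So one piece contains Δ. ∎

**Remark.** Sections 4 and 5, and the implications (B₁)⇒(B₂)⇒(H₂), never use that the members of 𝓕 are flat. They apply to any invariant family of convex sets that satisfies (B₁) and contains every flat in the D-neighbourhood of a member. So they also prove the tree-grading assertion of the Hindawi–Hruska–Kleiner theorem on isolated subspaces ([HK, Theorem A.0.1], whose proof was completed in [HK2]).

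## 6. Proof of (3)⇒(2)

Let 𝓕 be any family of flats as in (3). Components of the Tits boundary are open, so a one-point component is an isolated point. Let S be a component with more than one point. We show that S is the boundary of a flat.

Fix o ∈ X and a nonprincipal ultrafilter ω. For ξ ∈ S, let c_ξ be the ray from o to ξ. In any cone based at o it has a limit ray ĉ_ξ. All comparison angles at o between ĉ_ξ and ĉ_η equal ∠(ξ,η). So the points ĉ_ξ(1) are distinct. If 0 < ∠(ξ,η) < π, the triangle with vertices o, ĉ_ξ(1), ĉ_η(1) is a nondegenerate flat triangle [BH, II.2.9], and by (T2) it lies in a piece. By (T1), such triangles with a common side lie in the same piece. Hence one piece contains o and all the points ĉ_ξ(1) with ξ ∈ S.

Apply this with scaling constants n. We obtain F_n ∈ 𝓕 such that, with r_n = d(o,F_n) and δ_n(ξ) = d(c_ξ(n),F_n)/n, both r_n/n and δ_n(ξ) have ω-limit 0. By convexity,

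d(c_ξ(t), F_n) ≤ r_n + t δ_n(ξ)  for ξ ∈ S and 0 ≤ t ≤ n.  (∗)

Suppose that the ω-limit of r_n is infinite, and pass to the cone based at o with scaling constants r_n. The F_n define a piece Q at distance 1 from o. By (∗), every ray ĉ_ξ with ξ ∈ S lies in N₁(Q). Let q be the point of Q nearest to o.

Every geodesic from o to Q passes through q. Indeed, suppose that one first meets Q at z ≠ q, and let w be the last common point of [o,z] and [o,q]. Then w ∉ Q, and the triangle with vertices w, q, z is simple and has a side in Q. This contradicts (T1) and (T2).

The ray ĉ_ξ lies in N₁(Q), so it is a limit of geodesics from o to Q. Hence ĉ_ξ(1) = q for every ξ ∈ S. This is impossible, since these points are distinct.

So the ω-limit of r_n is finite, and F_n converges along ω to a flat F in X. By (∗), every c_ξ with ξ ∈ S is near F, so S ⊂ ∂F. Since ∂F is connected, S = ∂F. ∎

## 7. Proof of (2)⇒(1)

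We use the following case of a general lemma of Schroeder [BGS, Appendix 4] and Leeb [L]. It is quoted without proof in [HK]; a short proof is in the Appendix.

**Sphere Lemma.** *A component of the Tits boundary that is a standard sphere is the boundary of a flat.*

Assume (2). By the Sphere Lemma, the boundary of each maximal flat F is a whole component. If a half-plane H has its edge in F, then the arc ∂H lies in ∂F, so H ⊂ F by convexity. In particular, maximal flats have bounded cross-sections, and the family 𝓕 of cores is defined.

**Lemma 5.** *Let 𝒪 be a closed Γ-invariant set of maximal flats. There is D such that, for each F ∈ 𝒪, every line near F lies in N_D(F).*

*Proof.* Otherwise there are F_n ∈ 𝒪 and flat strips ℝ×[0,n] on which d(·,F_n) is the second coordinate. Recentring at (0,0) gives F ∈ 𝒪 and a half-plane that has its edge in F but is not contained in F. We have just excluded this. ∎

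It suffices to show that 𝓕 is locally finite. For then 𝓕 is closed, and since every flat is near a core, Lemma 5 gives (1).

Suppose it is not. Then some sequence of distinct cores F_n converges to a flat E, and E is near a core F. Among all such configurations choose one with dim F largest. Let 𝒪 be the closure of the orbit ΓF. A flat in 𝒪∖ΓF is a limit of distinct cores and has the same dimension as F. By our choice it is not near a core of larger dimension, so it is maximal. Thus Lemma 5 gives a constant D for 𝒪. In particular E ⊂ N_D(F).

Choose x_n ∈ F_n converging to a point of E. For large n we have F_n ≠ F, so d(·,F) is unbounded on F_n. Among the points of F_n at distance D+1 from F, let p_n be one nearest to x_n. Then ρ_n = d(x_n,p_n) → ∞, and the ball of radius ρ_n about x_n in F_n lies in N_{D+1}(F). Since dim F_n ≥ 2, there is a line c_n in F_n tangent to this ball at c_n(0) = p_n. It satisfies

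d(c_n(t), F) ≤ D + 1 + t²/(2ρ_n).

Recentring at p_n gives a line c and a flat F′ ∈ 𝒪 with d(c(t),F′) ≤ D+1 for all t, and with equality at t = 0. This contradicts the choice of D. ∎

## 8. Condition (4)

This step is the same as in [HK]. We use two general results.

- A finitely generated group is hyperbolic relative to finitely generated subgroups A₁,…,A_m if and only if its Cayley graph is relatively hyperbolic with respect to their left cosets (Druţu–Osin–Sapir [DS, Theorem 1.11]).
- Relative hyperbolicity of a geodesic space with respect to a family of subsets is preserved by quasi-isometries, the subsets being carried along up to uniformly bounded Hausdorff distance [DS, Theorem 5.1].

Recall that an orbit map Γ → X is a quasi-isometry.

**(1)⇒(4).** By §5, X is relatively hyperbolic with respect to the locally finite invariant family 𝓕 of cores. Let Z be a compact set with ΓZ = X. Given F ∈ 𝓕, let g₁F,…,g_sF be its translates that meet Z. If x ∈ F and gx ∈ Z, then gF = g_jF for some j. So g_j⁻¹g stabilizes F and moves x into g_j⁻¹Z. Thus the stabilizer of F acts cocompactly on F, an observation due to Ballmann–Brin and Wise (see [HK, §1.3]). By Bieberbach's theorem it is virtually abelian of rank dim F ≥ 2.

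Let F₁,…,F_m represent the orbits in 𝓕, with stabilizers A_i. The orbit map sends each coset gA_i to within uniformly bounded Hausdorff distance of gF_i. The two quoted results give (4).

**(4)⇒(3).** Let A₁,…,A_m be the peripheral subgroups, up to conjugacy. By the Flat Torus Theorem and its corollaries [BH, II.7], each A_i is finitely generated and acts cocompactly on a flat F_i. Again the orbit map matches the cosets gA_i with the flats gF_i. The two quoted results give (3).

This completes the proof of the Theorem. ∎

## Appendix. Proof of the Sphere Lemma

This is the standard argument with minimal convex sets, included for completeness. Let S be the component, and write −θ for the antipode of θ ∈ S. Recall that the Busemann function b_θ is convex and 1-Lipschitz. Its asymptotic slope along a ray to ζ is −cos∠(θ,ζ), by the law of cosines and [BH, II.9.8].

Fix o ∈ X and consider the convex sets C with S ⊂ ∂C. They all meet one closed ball about o. Otherwise, the shortest segments from o to a sequence C_n of them subconverge to a ray, with endpoint ζ say. Along the n-th segment the distance to each point of C_n is non-increasing, and hence so is b_θ for each θ ∈ S. Thus ∠(θ,ζ) ≤ π/2 for all θ ∈ S. Then ζ ∈ S, and θ = −ζ gives a contradiction.

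By compactness and Zorn's lemma there is therefore a minimal such set C. For θ ∈ S, the convex function b_θ + b_{−θ} has asymptotic slope 0 on every ray ending in S, so it is non-increasing on such rays. Its nonempty sublevel sets in C therefore contain S in their boundaries. By minimality it is constant on C. So the rays from any p ∈ C to θ and −θ form a line. For θ,η ∈ S we get

π ≤ ∠_p(θ,η) + ∠_p(η,−θ) ≤ ∠(θ,η) + ∠(η,−θ) = π.

Hence ∠_p = ∠ on S. Every comparison angle at p lies between these two angles, so it equals both. The rays from p to S therefore form an isometric copy of the Euclidean cone over S, which is a flat. ∎
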